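\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\cato}{\texorpdfstring{$\mathrm{CAT}(0)$}{CAT(0)}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rh}{\lozenge}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The stretched rhombus dichotomy]{The stretched rhombus dichotomy in geodesic spaces satisfying Ptolemy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ptolemy's inequality holds in every CAT(0) space, but a geodesic space that satisfies it need not be CAT(0).
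We show that a single four-point space is the only obstruction: the rhombus with five distances equal to $1$ and long diagonal equal to $2$.
A geodesic Ptolemy space is either CAT(0) or contains this rhombus, up to scale, with arbitrarily small error.
Its modulus of convexity is therefore either at least that of Hilbert space or identically zero.
No completeness, compactness or bound on the dimension is assumed.
The result extends the theorem of Foertsch, Lytchak and Schroeder on Busemann convex Ptolemy spaces.
It also gives a converse to the trapezoid comparison inequality: together with Ptolemy's inequality, each single nontrivial member of that family characterizes CAT(0) spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reshetnyak, Ptolemy, and a stretched rhombus}

Write $\ol yz$ for the distance between two points.
Any four points $y,z,q,p$ of a \cato{} space satisfy Reshetnyak's inequality
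\begin{equation}\tag{R}\label{eq:R}
 \ol yq^2+\ol zp^2-\ol yp^2-\ol zq^2\leq 2\,\ol yz\,\ol pq
\end{equation}
and Ptolemy's inequality
\begin{equation}\tag{P}\label{eq:P}
 \ol yq\,\ol zp\leq \ol yp\,\ol zq+\ol yz\,\ol pq .
\end{equation}
Only the first has a converse.
A geodesic space satisfying \eqref{eq:R} is \cato{} \cite{BN,Sato}.
In contrast, every \emph{Ptolemy space}, that is, every metric space satisfying \eqref{eq:P}, embeds isometrically in a geodesic Ptolemy space \cite{FLS}.

To see that this produces spaces which are not \cato{}, take two unit equilateral triangles in the plane with common side $zp$.
Their tips $y$ and $q$ are at distance $\sqrt3$.
Increase this distance to $2$ and keep the other five.
The result is the \emph{stretched rhombus}
\[
 \rh:\qquad \ol yq=2,\qquad \ol zp=\ol yp=\ol zq=\ol yz=\ol pq=1 .
\]
It satisfies \eqref{eq:P} in every labeling, whereas \eqref{eq:R} would read $3\leq2$.
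The failure is as severe as \eqref{eq:P} permits: $z$ and $p$ are two midpoints of $y$ and $q$ at the largest distance that Ptolemy's inequality allows.
One might expect that there are also geodesic Ptolemy spaces which miss the \cato{} condition only slightly.
We prove that there are none.

\subsection{Main result}

A metric space \emph{almost contains} $\rh$ if, for every $\eps>0$, there are $r>0$ and four points whose distances, divided by $r$, are within $\eps$ of those of $\rh$.
Borrowing a term of James \cite{James}, we call a geodesic space \emph{uniformly non-square} if there is $\eps>0$ such that
\begin{equation}\label{eq:nonsquare}
 \ol z{w_1}\leq r,\quad \ol z{w_2}\leq r,\quad \ol{w_1}{w_2}\geq(2-\eps)r
 \qquad\Longrightarrow\qquad \ol zm\leq(1-\eps)r
\end{equation}
for all $r>0$, all points $z,w_1,w_2$, and every midpoint $m$ of $w_1$ and $w_2$.
This is a very weak form of uniform convexity, since it only concerns chords that are nearly diameters.

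\begin{theorem}[Stretched rhombus dichotomy]\label{thm:main}
For a geodesic Ptolemy space $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $X$ is \cato{};
 \item $X$ does not almost contain $\rh$;
 \item every point of $X$ is the center of a ball that is uniformly non-square.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{ssec:geometric}.
It can be read as a zero--one law for the modulus of convexity
\[
 \omega_X(e):=\inf\bigl\{1-\ol zm/r:\ \ol z{w_1}\leq r,\ \ol z{w_2}\leq r,\ \ol{w_1}{w_2}\geq er\bigr\},\qquad 0\leq e<2,
\]
where $m$ is again a midpoint of $w_1$ and $w_2$.
In a geodesic Ptolemy space, either $\omega_X(e)\geq1-\sqrt{1-e^2/4}$ for all $e$, as in Hilbert space, or $\omega_X$ vanishes identically.

\subsection{Scope and sharpness}

The space $X$ need not be complete, locally compact or finite-dimensional, and its geodesics need not be extendable.
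Both sides of the dichotomy occur, by the embedding theorem quoted above.
Neither hypothesis can be dropped.
The plane with the $\ell^4$-norm is geodesic and uniformly non-square, but not \cato{}.
And \cite[Table~1]{Schoetz} lists a four-point Ptolemy space that violates \eqref{eq:R} and is not a rescaled copy of $\rh$.

The theorem does not answer the question of Foertsch, Lytchak and Schroeder whether every \emph{proper} geodesic Ptolemy space is \cato{}.
It reduces that question to one configuration: a proper counterexample would have a point near which $\rh$ appears at arbitrarily small scales, with error tending to zero.

\subsection{Background}

Schoenberg \cite{Schoenberg} showed that a normed space satisfying \eqref{eq:P} is an inner product space.
Later results derive nonpositive curvature from \eqref{eq:P} under some regularity assumption.
These include Riemannian and Finsler manifolds \cite{Kay,BFW} and certain metric simplicial complexes \cite{BMW}.
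The closest earlier result is due to Foertsch, Lytchak and Schroeder \cite{FLS}: a Ptolemy space is \cato{} if it is Busemann convex.
They also proved that proper geodesic Ptolemy spaces are uniquely geodesic, and Miao and Schroeder \cite{MS} proved that their distance functions are strictly convex in a suitable sense.

Our starting point is the trapezoid comparison inequality of Sch\"otz \cite{Schoetz}.
Let $\mathcal S$ be the class of nondecreasing convex functions $\tau\colon[0,\infty)\to\R$ with concave derivative, and put $s=\frac12(\ol yp+\ol zq)$.
By \cite[Theorem~1.1]{Schoetz}, every \cato{} space satisfies
\begin{equation}\tag{T$_\tau$}\label{eq:T}
 \tau(\ol yq)+\tau(\ol zp)-\tau(\ol yp)-\tau(\ol zq)
 \leq 2\tau\Bigl(\sqrt{s^2+\ol yz\,\ol pq}\Bigr)-2\tau(s)
\end{equation}
for every $\tau\in\mathcal S$.
The proof uses only \eqref{eq:R} and \eqref{eq:P}.
The stretched rhombus occurs in that paper, as the last row of Table~1, among the examples that separate these conditions.

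Several ingredients of our proof have precedents.
Moving an endpoint of a geodesic towards a third point and then applying \eqref{eq:P} goes back to the study of proper Ptolemy spaces in \cite{FLS,MS}.
Those papers also apply Schoenberg's theorem to infinitesimal norms.
The function $\varrho$ below is modeled on Lindenstrauss's duality between convexity and smoothness \cite{Lind}, and the separated geodesics of Section~\ref{ssec:rhombus} are modeled on James's characterization of reflexivity, as used in \cite{James}.
The new mechanism is that moving \emph{both} endpoints gains a factor of two over moving one.
This gain drives both self-improvement steps of the proof.

\subsection{Consequences}

The following statements are proved in Section~\ref{sec:consequences}.

\emph{A converse to the trapezoid comparison} (Corollary~\ref{cor:trapezoid}).
Fix any nonconstant $\tau\in\mathcal S$.
A geodesic space is \cato{} if and only if it satisfies \eqref{eq:P} and \eqref{eq:T}.
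So, in a geodesic Ptolemy space, one of the trapezoid inequalities implies all the others.
For four-point spaces this fails at $\tau=\mathrm{id}$ \cite[Table~1]{Schoetz}.

\emph{Gap theorems} (Corollary~\ref{cor:gaps}).
In a geodesic Ptolemy space, \eqref{eq:R} with any constant below $3$ implies \eqref{eq:R} with the constant $2$.
Likewise, Enflo's roundness inequality \cite{Enflo} with an exponent above $\log_23$ implies it with the exponent $2$.
If the space embeds in a \cato{} space with distortion below $\sqrt5/2$, it is itself \cato{}.

\emph{Regular geodesics} (Corollary~\ref{cor:geodesics}).
A geodesic Ptolemy space is \cato{} as soon as its geodesics can be chosen to depend Lipschitz continuously on their endpoints, with any constant.
This contains the theorem of \cite{FLS} on Busemann convex spaces.
It is also enough that all rescaled ultralimits be uniquely geodesic.

\subsection{Organization}

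Section~\ref{sec:setting} collects the forms in which \eqref{eq:P} is used and introduces an invariant $\theta_*$.
Section~\ref{sec:main} states the dichotomy in terms of $\theta_*$ and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:consequences} the corollaries.
One sharp estimate is deferred to Appendix~\ref{app:push}.

\section{Setting}\label{sec:setting}

\subsection{Notation}

Throughout, $X$ is a geodesic Ptolemy space with more than one point.
Geodesics have constant speed, and $[a,b]$ denotes any one geodesic from $a$ to $b$.
The \emph{excess} of $w$ over $a,b$ and the \emph{cross difference} of two pairs are
\[
 \ex(w;a,b):=\ol aw+\ol wb-\ol ab\geq0,
 \qquad
 \Delta(a,a';b,b'):=\ol{a'}b+\ol a{b'}-\ol ab-\ol{a'}{b'} .
\]
We say that $y$ lies \emph{between} $a$ and $b$ if $\ex(y;a,b)=0$.
In that case, for all $a',b'$,
\begin{equation}\label{eq:split}
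 \ex(y;a',b')=\ex(y;a',b)+\ex(y;a,b')+\Delta(a,a';b,b').
\end{equation}

\begin{lemma}[Three forms of Ptolemy's inequality]\label{lem:forms}
The distance from any point of $X$ is convex along every geodesic.
Moreover, for all points and every $\ell\in\R$,
\begin{gather}
 \ell\,\ex(w;a,b)\geq(\ell-\ol pa)\,\ol wb+(\ell-\ol pb)\,\ol wa-(\ell-\ol pw)\,\ol ab,\label{eq:circle}\\
 \bigl|\,\ol ab\,\Delta(a,a';b,b')+(\ol{a'}b-\ol ab)(\ol a{b'}-\ol ab)\bigr|\leq\ol a{a'}\,\ol b{b'}.\label{eq:cross}
\end{gather}
In particular, $\ol ab\,|\Delta(a,a';b,b')|\leq2\,\ol a{a'}\,\ol b{b'}$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:circle} is a rearrangement of $\ol pw\,\ol ab\leq\ol pa\,\ol wb+\ol pb\,\ol wa$.
For $w$ on $[a,b]$, the latter is the asserted convexity.
The expression inside the absolute value in \eqref{eq:cross} equals $\ol{a'}b\,\ol a{b'}-\ol ab\,\ol{a'}{b'}$, so \eqref{eq:cross} is \eqref{eq:P} in two labelings.
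The last assertion follows by the triangle inequality.
\end{proof}

Consequently $w\mapsto\ex(w;a,b)$ is convex, and every ball of $X$ is again a geodesic Ptolemy space.

\subsection{Lenses}

\begin{definition}
A \emph{lens} is a quadruple $(p,q,a,b)$ such that $a$ lies between $p$ and $q$, and $\ol pa=\ol pb>0$.
Its \emph{opening} and its \emph{defect} are
\[
 \theta:=\frac{\ol ab}{\ol pa}\in[0,2],
 \qquad
 \delta:=\frac{\ex(b;p,q)}{\ol pa}\geq0 .
\]
For $x>0$ put
\[
 \varrho(x):=\sup\,(x\theta-\delta)\geq0,
 \qquad
 \theta_*(X):=\lim_{x\searrow0}\frac{\varrho(x)}x,
\]
the supremum being taken over all lenses of $X$.
\end{definition}

The limit exists because $\varrho(x)/x=\sup(\theta-\delta/x)$ is nondecreasing in $x$.
The same formula shows that $\theta_*$ is the largest limit of openings along sequences of lenses whose defects tend to zero.
A lens with $\delta=0<\theta$ gives two distinct geodesics from $p$ to $q$.
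Thus $\theta_*$ measures how far $X$ is from having unique geodesics uniformly over all scales.

\section{The main result}\label{sec:main}

\subsection{Infinitesimal form}

\begin{theorem}\label{thm:theta}
Let $X$ be a geodesic Ptolemy space.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $\theta_*(X)=0$, then $X$ is \cato{}.
 \item If $\theta_*(X)>0$, then $X$ is not uniformly non-square.
\end{enumerate}
\end{theorem}

We also need to pass from balls to the whole space.

\begin{proposition}\label{prop:local}
If every point of $X$ is the center of a \cato{} ball, then $X$ is \cato{}.
\end{proposition}

Both statements are proved in Section~\ref{sec:proof}.

\subsection{Geometric form}\label{ssec:geometric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(ii): Inequality \eqref{eq:R} is homogeneous, is preserved under limits, and fails on $\rh$.

(ii)$\Rightarrow$(iii): Suppose that $z,w_1,w_2,m$ violate \eqref{eq:nonsquare}.
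Then $\ol z{w_i}$ and $\ol m{w_i}$ lie in $[(1-\eps)r,r]$, and so does $\ol zm$ by convexity.
Hence these four points approximate $\rh$ within $\eps$.
So (ii) implies that $X$, and with it every ball, is uniformly non-square.

(iii)$\Rightarrow$(i): A uniformly non-square ball has $\theta_*=0$ by Theorem~\ref{thm:theta}(ii), and is therefore \cato{} by Theorem~\ref{thm:theta}(i).
Now apply Proposition~\ref{prop:local}.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{thm:theta}}{Proof of the dichotomy}}\label{sec:proof}

Part (i) takes two steps.
We first show that $\theta_*=0$ forces quadratic convexity with some constant, and then that this constant improves to the Euclidean one.
Part (ii) is independent of both steps.

\subsection{A doubling inequality}

The first lemma bounds the excess that is created by moving one endpoint of a geodesic.

\begin{lemma}\label{lem:oneend}
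Let $y$ lie between $a$ and $b$, with $s:=\ol ay>0$ and $r:=\ol yb>0$.
If $0<x\leq\frac12$ and $\ol a{a'}\leq xs$, then
\[
 \ex(y;a',b)\leq\min(s,r)\,\bigl(\varrho(x)+4x^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $y'$ be the point of $[b,a']$ at distance $r$ from $b$, and put
\[
 s':=\ol{a'}{y'}\geq(1-x)s,\quad \omega:=\ol y{y'},\quad e:=\ex(y;a',b),\quad e':=\ex(y';a,b).
\]
Then $\ol{a'}y=s'+e$ and $\ol a{y'}=s+e'$.
Ptolemy's inequality gives $(s'+e)(s+e')\leq ss'+xs\omega$, and hence
\begin{equation}\label{eq:ee}
 e+(1-x)e'\leq x\omega .
\end{equation}

The lens $(b,a,y,y')$ gives $x\omega-e'\leq r\varrho(x)$.
By \eqref{eq:ee} we have $e'\leq2x\omega\leq4xr$.
Therefore $e\leq x\omega-e'+xe'\leq r(\varrho(x)+4x^2)$.

For the other bound, let $y''$ be the point of $[a,y']$ at distance $s$ from $a$.
Then $\ex(y'';a,b)\leq e'$ and $\ol y{y''}\geq\omega-e'$.
So the lens $(a,b,y,y'')$ gives $x(\omega-e')-e'\leq s\varrho(x)$.
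Since $e'\leq2\,\ol a{a'}\leq2xs$, we obtain $e\leq s\varrho(x)+2xe'\leq s(\varrho(x)+4x^2)$.
\end{proof}

\begin{proposition}[Doubling]\label{prop:doubling}
For $0<x\leq\frac12$ we have $\varrho(2x)\leq2\varrho(x)+18x^2$.
Consequently, if $\theta_*=0$, then every lens satisfies $\delta\geq\theta^2/36$.
\end{proposition}

\begin{proof}
Let $(p,q,a,b)$ be a lens with $2x\theta-\delta>0$, and rescale so that $\ol pa=1$.
Then $\ol ab=\theta>0$ and $\delta<4x$.
Fix $0<\lambda\leq\frac12$ and let $y\in[a,b]$ satisfy $\ol ay=\lambda\theta$.
Convexity gives $\ol yq\leq\ol aq+\lambda\delta$, so that $\ol py\geq1-\lambda\delta$.

Move both endpoints towards $p$: choose $a'\in[a,p]$ and $b'\in[b,p]$ with
\[
 \ol a{a'}=x\lambda\theta,\qquad \ol b{b'}=x(1-\lambda)\theta .
\]
Then $\ol y{a'}\geq(1-x)\lambda\theta$, $\ol y{b'}\geq(1-x)(1-\lambda)\theta$ and $\ol{a'}{b'}\leq(1+x)\theta$.
Inequality \eqref{eq:circle} with $\ell=1$ yields
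\[
 \ex(y;a',b')\geq\lambda\theta\,\bigl(2x(1-x)(1-\lambda)\theta-(1+x)\delta\bigr).
\]
For an upper bound we use \eqref{eq:split}.
By Lemma~\ref{lem:oneend}, each of the two excesses on its right-hand side is at most $\lambda\theta(\varrho(x)+4x^2)$.
By Lemma~\ref{lem:forms}, the cross difference is at most $2x^2\lambda\theta$.
Dividing by $\lambda\theta$ and letting $\lambda\to0$, we get
\[
 2x\theta-\delta\leq2\varrho(x)+10x^2+2x^2\theta+x\delta\leq2\varrho(x)+18x^2 .
\]
This proves the first assertion.

We can rewrite it as $\varrho(2x)/(2x)\leq\varrho(x)/x+9x$.
Iteration gives $\varrho(x)\leq\theta_*x+9x^2$ for $x\leq1$.
If $\theta_*=0$, then every lens satisfies $x\theta-\delta\leq9x^2$, and we take $x=\theta/18$.
\end{proof}

\subsection{The sharp constant}

For $0<k\leq1$, we say that $X$ satisfies $(\mathrm V_k)$ if
\begin{equation}\tag{V$_k$}\label{eq:V}
 \frac{\ol yb}{\ol ab}\,\bigl(\ol aw^2-\ol ay^2\bigr)\geq k\,\ol yw^2
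\end{equation}
whenever $y$ lies between $a$ and $b$, and $\ol wb=\ol yb>0$.
This is a special case of the variance inequality for a measure on $\{a,b\}$ with Fr\'echet mean $y$.
It implies that geodesics are unique.

\begin{lemma}\label{lem:V}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If every lens satisfies $\delta\geq\theta^2/36$, then $(\mathrm V_{1/54})$ holds.
 \item If $t\mapsto\ol p{\eta(t)}^2-kt^2$ is convex for every $p$ and every unit-speed geodesic $\eta$, then \eqref{eq:V} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\ol ay$, $r=\ol yb$, $\omega=\ol yw$ and $e=\ex(w;a,b)=\ol aw-s$.

(i) The lens $(b,a,y,w)$ gives $\omega^2\leq36re$.
Let $w'\in[a,w]$ be at distance $s$ from $a$.
Its excess over $a,b$ is at most $e$, so $\ol y{w'}^2\leq36se$; this follows from the lens $(a,b,y,w')$ if $s>0$, and is trivial if $s=0$.
Thus $\omega\leq6\sqrt{se}+e$, and hence $\omega^2\leq36(2se+e^2)$.
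Together these give
\[
 \frac{s+r}r\,\omega^2\leq36(2se+e^2)+36se\leq54\,\bigl(\ol aw^2-s^2\bigr).
\]

(ii) By the triangle inequality, $F(z)=(r\,\ol az^2+s\,\ol bz^2)/(s+r)$ is minimal at $y$.
Along a unit-speed geodesic from $y$ to $w$, the function $F-kt^2$ is convex.
So $F(w)-F(y)\geq k\omega^2$, which is \eqref{eq:V}.
\end{proof}

Under \eqref{eq:V}, Lemma~\ref{lem:oneend} has a sharp form, which is proved in Appendix~\ref{app:push}.

\begin{lemma}\label{lem:push}
Assume \eqref{eq:V}.
For every $\zeta>0$ there is $x_0>0$ with the following property.
Let $y$ be the midpoint of $a$ and $b$, with $\ol ab=2s$.
If $\ol a{a'}=\eps\leq x_0s$ and $\ol{a'}b=2s-c\eps$, where $|c|\leq1$, then
\[
 \ex(y;a',b)\leq(1+\zeta)\,\frac{(1-c^2)\,\eps^2}{4ks}.
\]
\end{lemma}

\begin{proposition}[Self-improvement]\label{prop:improve}
Suppose that every point of $X$ is the center of a ball satisfying \eqref{eq:V}.
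Then $t\mapsto\ol p{\eta(t)}^2-k't^2$ is convex for every $p\in X$ and every unit-speed geodesic $\eta$ of $X$.
Here $k'=1$ if $k=1$, and $k'\in(k,1]$ depends only on $k$ if $k<1$.
\end{proposition}

\begin{proof}
The function $h(t)=\ol p{\eta(t)}$ is convex, and so is $h^2$.
The distributional second derivative of a convex function dominates its pointwise second derivative, which exists almost everywhere.
It therefore suffices to show that $h_0h_2+h_1^2\geq k'$ whenever, after a shift of the parameter,
\[
 h(t)=h_0+h_1t+\tfrac12h_2t^2+o(t^2),\qquad h_0>0 .
\]

Fix $\mu\geq0$ and let $s\searrow0$.
Put $a=\eta(-s)$, $y=\eta(0)$ and $b=\eta(s)$.
Choose $a'\in[a,p]$ and $b'\in[b,p]$ with
\[
 \ol a{a'}=\eps_1:=2ks^2/h_0,\qquad \ol b{b'}=\eps_2:=\mu s^2/h_0 .
\]
Write $\ol{a'}b=2s-c_1\eps_1$ and $\ol a{b'}=2s-c_2\eps_2$, where $c_1,c_2\in[-1,1]$ may depend on $s$.
For small $s$, the points $a,b,a',b'$ lie in the given ball around $y$, so Lemma~\ref{lem:push} applies at both ends.
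With \eqref{eq:split} and \eqref{eq:cross} it gives
\begin{equation}\label{eq:upper}
 \ex(y;a',b')\leq\frac{(1-c_1^2)\eps_1^2}{4ks}+\frac{\eps_2^2}{4ks}+\frac{(1-c_1c_2)\eps_1\eps_2}{2s}+o(s^3).
\end{equation}
It also gives $\ol y{a'}=s-c_1\eps_1+O(s^3)$ and $\ol y{b'}=s-c_2\eps_2+O(s^3)$.
Inequality \eqref{eq:circle} with $\ell=h_0$ therefore reads
\begin{align*}
 h_0\ex(y;a',b')
 &\geq\bigl(h_0-h(-s)+\eps_1\bigr)\,\ol y{b'}+\bigl(h_0-h(s)+\eps_2\bigr)\,\ol y{a'}\\
 &=-h_2s^3+s\eps_1(1+h_1c_1)+s\eps_2(1-h_1c_2)+o(s^3).
\end{align*}
Combine this with \eqref{eq:upper} and multiply by $h_0/s^3$.
With $v:=h_1+c_1$, the result is
\begin{multline}\label{eq:hess}
 h_0h_2+h_1^2\geq k+(1-k)h_1^2+kv^2\\
 +\mu\bigl(1-k+c_2(kv-(1+k)h_1)\bigr)-\frac{\mu^2}{4k}-o(1).
\end{multline}

If $k=1$, take $\mu=0$ to obtain $h_0h_2+h_1^2\geq1$.
If $k<1$, we use $|c_2|\leq1$ together with
\[
 kv^2-\mu k|v|\geq-\frac{k\mu^2}4,
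 \qquad
 (1-k)h_1^2-2\mu|h_1|\geq-\frac{\mu^2}{1-k}.
\]
Then \eqref{eq:hess} gives
\[
 h_0h_2+h_1^2\geq k+\mu(1-k)-\mu^2\Bigl(\frac k4+\frac1{4k}+\frac1{1-k}\Bigr).
\]
For a small $\mu>0$ depending only on $k$, the right-hand side lies in $(k,1]$.
\end{proof}

A geodesic space is \cato{} exactly when all the functions $t\mapsto\ol p{\eta(t)}^2-t^2$ are convex \cite[Prop.~II.1.7]{BH}.

\begin{proof}[Proof of Theorem~\ref{thm:theta}\textup{(i)}]
By Proposition~\ref{prop:doubling} and Lemma~\ref{lem:V}(i), the space $X$ satisfies $(\mathrm V_{1/54})$.
Let $k\leq1$ be the largest constant for which \eqref{eq:V} holds.
If $k<1$, then Proposition~\ref{prop:improve} and Lemma~\ref{lem:V}(ii) give a larger one.
Hence $k=1$, and Proposition~\ref{prop:improve} shows that $X$ is \cato{}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
A \cato{} ball satisfies $(\mathrm V_1)$ by Lemma~\ref{lem:V}(ii).
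Apply Proposition~\ref{prop:improve} with $k=1$.
\end{proof}

\subsection{Finding the rhombus}\label{ssec:rhombus}

We start from a nearly extremal lens and move the endpoints of its transversal geodesic $[a,b]$.
Ptolemy's inequality forces the resulting geodesics apart, while extremality prevents them from being any farther apart.
These two bounds match, and the rhombus is found in the convex hull of three points on such geodesics.

\begin{proof}[Proof of Theorem~\ref{thm:theta}\textup{(ii)}]
Take a sequence of lenses $(p,q,a,b)$ with $\delta\to0$ and $\theta\to\theta_*>0$.
For each of them, rescale the metric so that $\ol pa=1$.
Choose positive numbers $\lambda\to0$ with $\delta\leq\lambda^4$.
All symbols $o$ and $O$ refer to this sequence.

For $u\in\{0,1,2\}$ and $v\in\{0,1\}$, let $a_u\in[a,p]$ and $b_v\in[b,p]$ satisfy
\[
 \ol a{a_u}=u\lambda^3,\qquad \ol b{b_v}=v\lambda^2 .
\]
Let $y_{uv}$ be the point of $[a_u,b_v]$ at the fraction $\lambda$ of its length from $a_u$.
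We single out
\[
 x_1:=y_{00},\qquad x_2:=y_{20},\qquad z:=y_{11}.
\]
Fix $t\in(0,1)$.
Let $w_i$ be the point of $[z,x_i]$ at the fraction $t$ of its length from $z$, and let $m$ be a midpoint of $w_1$ and $w_2$.
Let $W$ consist of the six points $y_{uv}$ and of $w_1,w_2,m$.
Put $N(y_{uv}):=u+v$, and interpolate:
\[
 N(w_1):=2-2t,\qquad N(w_2):=2,\qquad N(m):=2-t .
\]

\emph{Step 1: the size of $W$.}
For all $w\in W$ and all $u,v$,
\begin{equation}\label{eq:levels}
 \ol{a_u}w=\lambda\theta+O(\lambda^2),\qquad \ol{b_v}w=(1-\lambda)\theta+O(\lambda^2).
\end{equation}
Indeed, the upper bounds are clear for the points $y_{u'v'}$ and pass to $W$ by convexity.
The lower bounds then follow from $\ol{a_u}{b_v}=\theta+O(\lambda^2)$.

Given $w\in W$, let $y'\in[a_u,b_v]$ satisfy $\ol{a_u}{y'}=\ol{a_u}w$.
Then $y'$ is within $O(\lambda^2)$ of $y_{uv}$, and the lens $(a_u,b_v,y',w)$ has defect $O(\lambda)$.
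Its opening is therefore at most $\theta_*+o(1)$.
With $D:=\lambda\theta^2$, this gives $\ol{y_{uv}}w\leq(1+o(1))D$.
By convexity,
\begin{equation}\label{eq:diam}
 \ol w{w'}\leq(1+o(1))D\qquad(w,w'\in W).
\end{equation}

\emph{Step 2: a lower bound for the excess.}
Define the convex functions
\[
 \Phi_{uv}(w):=\frac{\ex(w;a_u,b_v)}{\lambda^3\theta}\geq0 .
\]
We have $\ol q{a_u}\leq\ol qa+u\lambda^3$ and $\ol q{b_v}\leq\ol qa+\delta+v\lambda^2$.
Convexity gives $\ol qw\leq\ol qa+\delta+\lambda^3N(w)$ for $w\in W$.
Since $\ol pq=1+\ol qa$, it follows that $1-\ol pw\leq\delta+\lambda^3N(w)$.
Now \eqref{eq:circle} with $\ell=1$, together with \eqref{eq:levels}, yields
\begin{equation}\label{eq:lower}
 \Phi_{uv}(w)\geq u+v-N(w)-o(1)\qquad(w\in W).
\end{equation}

\emph{Step 3: the increments.}
Put
\[
 \alpha_1:=\Phi_{10}-\Phi_{00},\qquad \alpha_2:=\Phi_{20}-\Phi_{10},\qquad \beta:=\Phi_{01}-\Phi_{00}.
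\]
By Lemma~\ref{lem:forms}, the cross differences $\Delta(a_u,a_{u'};b_0,b_1)$ are $O(\lambda^5)$.
So, up to $o(1)$, we have $\alpha_u=\Phi_{u1}-\Phi_{u-1,1}$ for $u=1,2$, and $\beta=\Phi_{u1}-\Phi_{u0}$ for every $u$.

Next, for $w,w'\in W$,
\[
 \alpha_u(w)-\alpha_u(w')=\frac{\Delta(a_{u-1},a_u;w,w')}{\lambda^3\theta},
 \qquad
 \beta(w)-\beta(w')=\frac{\Delta(b_0,b_1;w,w')}{\lambda^3\theta}.
\]
By \eqref{eq:cross} and \eqref{eq:levels},
\begin{align*}
 \bigl(\lambda\theta+O(\lambda^2)\bigr)\,|\Delta(a_{u-1},a_u;w,w')|&\leq\lambda^3\bigl(\ol w{w'}+O(\lambda^2)\bigr),\\
 \bigl(\theta+O(\lambda)\bigr)\,|\Delta(b_0,b_1;w,w')|&\leq\lambda^2\bigl(\ol w{w'}+O(\lambda^2)\bigr).
\end{align*}
Hence each $f\in\{\alpha_1,\alpha_2,\beta\}$ satisfies
\begin{equation}\label{eq:lip}
 |f(w)-f(w')|\leq\ol w{w'}/D+o(1)\qquad(w,w'\in W).
\end{equation}

For the rest of this step and in Step~4, inequalities hold up to $o(1)$.
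From $\Phi_{uv}(y_{uv})=0$, $\Phi_{uv}\geq0$ and \eqref{eq:lower}, we get
\begin{equation}\label{eq:values}
\begin{aligned}
 \alpha_1(y_{00})&\geq1,&\qquad \alpha_2(y_{10})&\geq1,&\qquad \beta(y_{10})&\geq1,\\
 \alpha_1(y_{10})&\leq0,& \alpha_2(y_{20})&\leq0,& \beta(y_{11})&\leq0 .
\end{aligned}
\end{equation}
By \eqref{eq:diam} and \eqref{eq:lip}, all three increments therefore take values in $[0,1]$ on $W$.
Adding increments along a path from $(u',v')$ to $(u,v)$, we obtain
\begin{equation}\label{eq:hinge}
 \Phi_{uv}(y_{u'v'})\leq\max(u-u',0)+\max(v-v',0).
\end{equation}

\emph{Step 4: three distances.}
Convexity and \eqref{eq:hinge} give
\[
 \Phi_{11}(w_1)\leq2t,\quad \Phi_{10}(w_2)\leq0,\quad \Phi_{20}(w_1)\leq1+t,\quad \Phi_{20}(w_2)\leq1-t,
\]
and hence $\Phi_{20}(m)\leq1$.
From \eqref{eq:lower} we have $\Phi_{21}(w_1)\geq1+2t$ and $\Phi_{21}(m)\geq1+t$.
Together with $\Phi_{00}(w_2)\geq0$, these bounds show that
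\[
 \alpha_2(w_1)\geq1,\qquad \alpha_1(w_2)\leq0,\qquad \beta(m)\geq t .
\]
By \eqref{eq:values}, we have $\alpha_2(x_2)\leq0$, $\alpha_1(x_1)\geq1$ and $\beta(z)\leq0$.
So \eqref{eq:lip} yields
\[
 \ol{w_1}{x_2}/D\geq1,\qquad \ol{w_2}{x_1}/D\geq1,\qquad \ol zm/D\geq t .
\]

\emph{Step 5: conclusion.}
By \eqref{eq:diam}, we have $\ol{w_i}{x_i}\leq(1-t+o(1))D$ and $\ol{x_1}{x_2}\leq(1+o(1))D$.
Ptolemy's inequality
\[
 \ol{w_1}{x_2}\;\ol{w_2}{x_1}\leq\ol{w_1}{x_1}\;\ol{w_2}{x_2}+\ol{w_1}{w_2}\;\ol{x_1}{x_2}
\]
then gives $\ol{w_1}{w_2}\geq(2t-t^2-o(1))D$.
Put $r:=\max(\ol z{w_1},\ol z{w_2})\leq(t+o(1))D$.
We have shown that
\[
 \ol{w_1}{w_2}\geq(2-t-o(1))\,r,\qquad \ol zm\geq(1-o(1))\,r .
\]
Since $t$ can be arbitrarily small, \eqref{eq:nonsquare} fails for every $\eps>0$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\begin{corollary}[Converse to the trapezoid comparison]\label{cor:trapezoid}
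Let $\tau\in\mathcal S$ be nonconstant.
A geodesic space is \cato{} if and only if all its quadruples satisfy \eqref{eq:P} and \eqref{eq:T}.
\end{corollary}

\begin{proof}
Necessity is \cite[Theorem~1.1]{Schoetz} together with \eqref{eq:P}.
For sufficiency, note that $\tau'$ is concave, nonnegative and not identically zero.
Hence $\tau'(r)>0$ and $\tau'(3r)\leq3\tau'(r)$ for $r>0$.
On the copy of $\rh$ at scale $r$, the left-hand side of \eqref{eq:T} exceeds the right-hand side by
\[
 \tau(2r)+\tau(r)-2\tau(\sqrt2\,r)\geq2\tau(\tfrac32r)-2\tau(\sqrt2\,r)\geq(3-2\sqrt2)\,r\,\tau'(r).
\]
Changing the six distances by at most $\eps r$ changes both sides by $O(\eps)\,r\,\tau'(r)$, uniformly in $r$.
So a space satisfying \eqref{eq:T} does not almost contain $\rh$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[Gap theorems]\label{cor:gaps}
A geodesic Ptolemy space is \cato{} if it satisfies any one of the following conditions.
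\begin{enumerate}[label=\textup{(\roman*)}]
 \item For some $M<3$, all quadruples satisfy
 \[
  \ol yq^2+\ol zp^2-\ol yp^2-\ol zq^2\leq M\,\ol yz\,\ol pq .
 \]
 \item For some $\alpha>\log_23$, all quadruples satisfy
 \[
  \ol yq^\alpha+\ol zp^\alpha\leq\ol yz^\alpha+\ol zq^\alpha+\ol qp^\alpha+\ol py^\alpha .
 \]
 \item It embeds in a \cato{} space with bi-Lipschitz distortion $K<\sqrt5/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities in (i) and (ii) are homogeneous, and on $\rh$ they read $3\leq M$ and $2^\alpha+1\leq4$.
In case (iii), inequality \eqref{eq:R} in the target gives
\[
 \ol yq^2+\ol zp^2\leq K^2\bigl(\ol yz^2+\ol zq^2+\ol qp^2+\ol py^2\bigr),
\]
which on $\rh$ reads $5\leq4K^2$.
So in each case the space does not almost contain $\rh$.
\end{proof}

\begin{corollary}[Regular geodesics]\label{cor:geodesics}
A geodesic Ptolemy space $X$ is \cato{} if it satisfies either of the following conditions.
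\begin{enumerate}[label=\textup{(\roman*)}]
 \item There are $K<\infty$ and geodesics $\gamma_{ab}\colon[0,1]\to X$ from $a$ to $b$, for all $a,b\in X$, such that
 \[
  \ol{\gamma_{ab}(t)}{\gamma_{a'b}(t)}\leq K\,\ol a{a'}\qquad(a,a',b\in X,\ 0\leq t\leq1).
 \]
 \item Every pointed ultralimit of rescaled copies of $X$ is uniquely geodesic.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Suppose that $\theta_*>0$, and use the geodesics $\gamma_{a_ub_v}$ in Section~\ref{ssec:rhombus}.
By \eqref{eq:lip} and \eqref{eq:values}, we have $\ol{y_{00}}{y_{10}}\geq(1-o(1))\lambda\theta^2$.
But the hypothesis bounds this distance by $K\lambda^3$.
So $\theta_*=0$, and Theorem~\ref{thm:theta}(i) applies.

(ii) If $X$ almost contains $\rh$, then some rescaled ultralimit contains $\rh$ isometrically.
That ultralimit is a geodesic space in which two points have distinct midpoints, so it is not uniquely geodesic.
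\end{proof}

\appendix

\section{\texorpdfstring{Proof of Lemma~\ref{lem:push}}{Proof of the sharp one-end estimate}}\label{app:push}

We use two classical theorems.
The first is Kirchheim's \cite[Theorem~2]{Kirchheim}.
If $S$ is a Lipschitz map from a planar domain to a metric space, then at almost every point $\xi$ there is a seminorm $\|\cdot\|_\xi$ on $\R^2$ such that
\[
 \ol{S(\xi+v)}{S(\xi+v')}=\|v-v'\|_\xi+o(|v|+|v'|).
\]
If the target is a Ptolemy space, this seminorm satisfies \eqref{eq:P}.
The second is Schoenberg's \cite{Schoenberg}, by which $\|\cdot\|_\xi^2$ is then a quadratic form.

\begin{proof}[Proof of Lemma~\ref{lem:push}]
Rescale so that $s=1$, and assume $0<\eps\leq\frac18$.
Let $\sigma\colon[0,\eps]\to X$ be the unit-speed geodesic from $a$ to $a'$, and put
\[
 L(u):=\ol{\sigma(u)}b,\qquad C(u):=2-L(u).
\]
Then $C$ is $1$-Lipschitz, $C(0)=0$ and $C(\eps)=c\eps$.
For $\frac12\leq r\leq\frac32$, let $S(u,r)$ be the point of $[b,\sigma(u)]$ at distance $r$ from $b$.
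In particular $y=S(0,1)$.

\emph{Step 1: $S$ is Lipschitz.}
Consider $w_i=S(u_i,r_i)$ for $i=1,2$, and put
\[
 L_i=L(u_i),\qquad e_1=\ex(w_1;\sigma(u_2),b),\qquad e_2=\ex(w_2;\sigma(u_1),b).
\]
Ptolemy's inequality for $\sigma(u_1),\sigma(u_2),w_1,w_2$ reads
\[
 (L_1-r_2+e_2)(L_2-r_1+e_1)\leq(L_1-r_1)(L_2-r_2)+|u_2-u_1|\,\ol{w_1}{w_2}.
\]
Expanding and dropping the term $e_1e_2\geq0$, we get
\begin{equation}\label{eq:A1}
 (L_1-r_2)e_1+(L_2-r_1)e_2\leq|u_2-u_1|\,\ol{w_1}{w_2}+(L_2-L_1)(r_2-r_1).
\end{equation}
On the other hand, \eqref{eq:V} gives
\begin{equation}\label{eq:A2}
 k\,\ol{S(u_1,r_2)}{w_2}^2\leq\frac{r_2}{L_1}\bigl(2(L_1-r_2)e_2+e_2^2\bigr),
\end{equation}
and the same holds with the indices exchanged.
Note that $e_2\leq2|u_2-u_1|$ and $L_i-r_j\geq\frac38$.
For $r_1=r_2$, the two inequalities therefore show that $\ol{w_1}{w_2}$ is at most a constant multiple of $|u_2-u_1|$.
As $S$ is isometric in $r$, it is Lipschitz.

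\emph{Step 2: the differential of $S$.}
Let $\xi=(u,r)$ be a point of metric differentiability such that $C'(u)$ exists.
We have $\|(0,1)\|_\xi=1$.
Also $\|(v_1,v_2)\|_\xi\geq|v_2|$, because $r$ is the distance from $b$.
Since the square of the seminorm is a quadratic form, it follows that
\[
 \|(v_1,v_2)\|_\xi^2=j^2v_1^2+v_2^2
\]
for some $j=j(u,r)\geq0$.

Fix $x\in\R$ and take $(u_1,r_1)=(u,r)$ and $(u_2,r_2)=(u+\iota,r+x\iota)$, with $\iota\searrow0$.
By \eqref{eq:A1}, $e_1$ and $e_2$ are $O(\iota^2)$, and
\[
 (L(u)-r)(e_1+e_2)\leq\iota^2\Bigl(\sqrt{j^2+x^2}-C'(u)x\Bigr)+o(\iota^2).
\]
By \eqref{eq:A2} and its counterpart, the left-hand side is at least $kj^2\iota^2L(u)/r-o(\iota^2)$.
The infimum over $x$ of the bracket is $j\sqrt{1-C'(u)^2}$.
Hence, almost everywhere,
\begin{equation}\label{eq:A3}
 j(u,r)\leq\frac r{kL(u)}\sqrt{1-C'(u)^2}.
\end{equation}

\emph{Step 3: a short curve.}
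Fix $\Gamma>1/(2k)$.
If $\eps$ is small enough, depending only on $k$ and $\Gamma$, then $r/(kL(u))\leq\Gamma$ for $|r-1|\leq2\Gamma\eps$.
Consider the curves $u\mapsto S(u,r+\Gamma C(u))$ with $|r-1|\leq\Gamma\eps$.
By Fubini's theorem and \eqref{eq:A3}, for almost every such $r$ the metric speed of the curve is
\[
 \sqrt{j^2+\Gamma^2C'(u)^2}\leq\Gamma
\]
for almost every $u$.
These curves are thus $\Gamma$-Lipschitz, and by continuity so is the one with $r=1$.
Putting $w_u:=S(u,1+\Gamma C(u))$, we obtain $\ol y{w_u}\leq\Gamma u$.

\emph{Step 4: integration.}
Define
\[
 P(u):=\ol{\sigma(u)}y,\qquad Q(u):=\ol{\sigma(u)}{w_u},\qquad e(u):=\ex(y;\sigma(u),b).
\]
Then $e=P-1+C$ and $Q=1-(1+\Gamma)C$, so that $P-Q=e+\Gamma C$.
For small $\iota>0$, Ptolemy's inequality gives
\[
 \ol{\sigma(u-\iota)}{w_u}\;P(u)\leq P(u-\iota)\,Q(u)+\iota\,\Gamma u .
\]
The triangle inequality through $b$ gives $\ol{\sigma(u-\iota)}{w_u}\geq Q(u)+C(u)-C(u-\iota)$.
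Letting $\iota\searrow0$, we find $C'P+P'Q\leq\Gamma u$ for almost every $u$.
Therefore
\[
 Qe'=Q(P'+C')\leq\Gamma u-C'(P-Q)\leq\Gamma(u-CC')+e .
\]
Here $u-CC'\geq0$, $e(0)=0$ and $Q=1+O(\eps)$.
Gronwall's lemma yields
\[
 e(\eps)\leq(1+O(\eps))\,\Gamma\int_0^\eps(u-CC')\,\mathrm du
 =(1+O(\eps))\,\frac\Gamma2\,(1-c^2)\,\eps^2 .
\]
The implied constants depend only on $\Gamma$.
Choosing $\Gamma$ close to $1/(2k)$, and then $x_0$ small, proves the lemma.
\end{proof}

\end{document}
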